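\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ca}{\mathrm{C}^*}
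\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{Dirichlet algebras are universal up to stable similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 47L30, 47L55, 47L40, 46L07}
\thanks{{\it Key words and phrases:} Dirichlet algebra, tensor algebra, $\ca$-envelope, similarity, limit algebra}

\begin{abstract}
Every separable operator algebra with a contractive approximate identity becomes a Dirichlet algebra once it is tensored with the compact operators and conjugated by a suitable invertible operator, arbitrarily close to the identity. The resulting $\ca$-envelope can be prescribed, and a generic small similarity will do. Without stabilizing, we show that a separable $\ca$-algebra is isomorphic to a non-selfadjoint Dirichlet algebra if and only if it has an infinite dimensional irreducible representation. In contrast, every isometric isomorphism between Dirichlet algebras extends to a $*$-isomorphism between their $\ca$-envelopes.
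\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the extent of the class of Dirichlet operator algebras, that is, the algebras $\A$ for which $\A+\A^*$ is dense in the $\ca$-envelope. The notion comes from the theory of function algebras and entered dilation theory through the work of Arveson \cite{Arv}. Its standard non-commutative examples are the strongly maximal triangular limit algebras and the semicrossed products by automorphisms. Davidson and Katsoulis \cite{DK} introduced the larger class of semi-Dirichlet algebras, which contains all the tensor algebras of $\ca$-correspondences of Muhly and Solel \cite{MS}, and asked whether it contains anything else. Kakariadis \cite{Kak} found a Dirichlet function algebra which is not a tensor algebra. Katsoulis and Ramsey \cite{KRlim} then determined which triangular limit algebras are tensor algebras and obtained many more examples. The wish to understand when a Dirichlet algebra fails to be a tensor algebra was also the initial motivation for their theory of crossed products \cite{KRmem}. For later work see \cite{HKR, HRS, Pet}.

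All these examples carry a visible order or analytic structure: a planar domain, a nest, or a tree. They leave open the question behind that of Davidson and Katsoulis, namely how much structure the Dirichlet or semi-Dirichlet property forces on an algebra. Our main result is that, up to stabilization and complete isomorphism, it forces none. Let $\B$ be \textit{any} separable operator algebra with a contractive approximate identity, and let $\C$ be any separable $\ca$-algebra containing $\B$ non-degenerately. In Theorem~\ref{main} we find a positive multiplier $S$ of $\C\otimes\K$, as close to $1$ as we please, so that
\[
S(\B\otimes\K)S^{-1}
\]
is a Dirichlet algebra with $\ca$-envelope $\C\otimes\K$. Here $\K$ denotes the compact operators. The similarity is given by an explicit formula, and the same conclusion holds for a generic small similarity. Thus the tensor algebras lie inside a class which, in this sense, is as large as that of all separable approximately unital operator algebras.

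Theorem~\ref{main} has content even for $\B=\bbC$. It then says that the stabilization of every separable unital $\ca$-algebra is the $\ca$-envelope of a Dirichlet algebra isomorphic to $\K$ (Corollary~\ref{compacts}). It also shows that the single $\ca$-algebra $\cO_2\otimes\K$ contains, as Dirichlet subalgebras, isomorphic copies of the stabilizations of all unital limit algebras and all separable uniform algebras (Corollary~\ref{O2}). Neither the stabilization nor the distortion can be removed in general (Proposition~\ref{sharp}). For $\ca$-algebras we settle the unstable problem as well. In Theorem~\ref{cstar} we show that a separable $\ca$-algebra is isomorphic to a non-selfadjoint Dirichlet algebra exactly when it has an infinite dimensional irreducible representation.

It is known that a similarity may change the $\ca$-envelope. For instance, Clou\^atre and Ramsey \cite{CR} showed that every finite dimensional unital operator algebra has a completely isometric copy which is similar to an algebra with a finite dimensional envelope; see also \cite{Clo}. Our proof reduces the Dirichlet property to the density of a space of commutators. To produce these we use the commutation relations between the left and right creation operators on Fock space. These relations express the existence of a dual system for a free semicircular family, in the sense of Voiculescu \cite{Voi2}. Dual systems were used by Mai, Speicher and Yin \cite{MSY} to exclude finite rank solutions of commutator equations, and Pisier \cite{Pis} has recently used left and right semicircular families in a different similarity problem.

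In the last section we show that the picture is entirely different for isometric isomorphisms. By Theorem~\ref{BS}, an isometric isomorphism between two Dirichlet algebras always extends to the $\ca$-envelopes. Results of this type are due to Arveson and Josephson \cite{AJ} for algebras of dynamical systems, and to Muhly, Qiu and Solel \cite{MQS} and Pitts \cite{Pit} for triangular subalgebras of $\ca$-diagonals. Ours requires no hypothesis on the diagonal. Together with Theorem~\ref{main} it shows that the $\ca$-envelope of a Dirichlet algebra is preserved by isometric isomorphisms, but not by isomorphisms of arbitrarily small distortion.

\section{Preliminaries}

An \textit{operator algebra} is a closed subalgebra of a $\ca$-algebra, and it is \textit{approximately unital} if it has a contractive approximate identity. By an \textit{isomorphism} we mean a bounded algebra isomorphism. It is a \textit{complete isomorphism} if both it and its inverse are completely bounded. We write $\K$ for the compact operators on $\ell^2(\bbN)$ and $\otimes$ for the spatial tensor product. An operator algebra $\A$ is \textit{stable} if it is completely isomorphic to $\A\otimes\K$. We refer to \cite{BLM} for the $\ca$-envelope $\cenv(\A)$ and other background.

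If $\A$ is a closed subalgebra of a $\ca$-algebra $\C$, then $\widetilde{\C}$ is obtained by adjoining a new unit to $\C$, even if $\C$ already has one, and $\widetilde{\A}=\A+\bbC1\subseteq\widetilde{\C}$. Two facts will be used repeatedly.
\begin{itemize}
\item[(M)] A (completely) contractive homomorphism $\A\to\B$ extends to a unital (completely) contractive homomorphism $\widetilde{\A}\to\widetilde{\B}$. See \cite{Mey} and \cite[Theorem 2.1.13]{BLM}.
\item[(A)] A unital (completely) contractive linear map $\varphi$ on a unital subspace $\V$ of a $\ca$-algebra extends to a (completely) positive map on $\V+\V^*$, given by $v+w^*\mapsto\varphi(v)+\varphi(w)^*$. See \cite[Proposition 1.2.8]{Arv}.
\end{itemize}

\begin{definition}
An operator algebra $\A$ is \textit{Dirichlet} if $\A+\A^*$ is dense in $\cenv(\A)$. It is \textit{semi-Dirichlet} if $\A^*\A\subseteq\overline{\A+\A^*}$ inside $\cenv(\A)$. A closed subalgebra $\A$ of a $\ca$-algebra $\C$ is \textit{Dirichlet in $\C$} if $\A+\A^*$ is dense in $\C$.
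\end{definition}

The first part of the next lemma is well known. It shows that the two uses of the term are consistent.

\begin{lemma}\label{basic}
Let $\A$ be Dirichlet in a $\ca$-algebra $\C$. Then
\begin{itemize}
\item[(i)] $\C=\cenv(\A)$, and
\item[(ii)] $\A$ contains a contractive approximate identity for $\C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $q:\C\to\cenv(\A)$ be the canonical surjection. By (M) and (A), the inverse of $q|_{\A}$ extends to a contraction on $q(\A)+q(\A)^*$ which preserves adjoints. Hence $q$ is isometric on the dense subspace $\A+\A^*$.

(ii) Let $F$ be a finite subset of the unit ball of $\C$ and let $t>1$. Choose a positive contraction $h\in\C$ with $\|hc-c\|\leq t^{-1}$ and $\|ch-c\|\leq t^{-1}$ for $c\in F$. Then choose $a\in\A$ with $\|\re a-h^2\|\leq t^{-2}$. The element $y=1+t^{-1}+ta$ satisfies $\re y\geq1+th^2$. Hence $\|1-ry\|<1$ for small $r>0$, so $y$ has an inverse $x\in\widetilde{\A}$, and $\|x\|\leq1$. From
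\[
\re x=x(\re y)x^*=x^*(\re y)x
\]
we obtain $\|xh\|\leq t^{-1/2}$ and $\|hx\|\leq t^{-1/2}$. The element $e=(1+t^{-1})^{-1}-x$ belongs to $\A$ and has norm at most $2$. For $c\in F$ we have
\[
\|c-ec\|\leq t^{-1}+\|xhc\|+\|x(c-hc)\|\leq2t^{-1}+t^{-1/2},
\]
and similarly for $c-ce$.

Thus $\A$ contains a bounded approximate identity for $\C$, and so the unit of $\C^{**}$ lies in $\A^{\perp\perp}=\A^{**}$. By Goldstine's theorem it is the weak* limit of a net of contractions $u_i\in\A$. Then $u_ic\to c$ and $cu_i\to c$ weakly for all $c\in\C$, and suitable convex combinations of the $u_i$ form the required approximate identity.
\end{proof}

Finally, let $X$ be a $\ca$-correspondence over a $\ca$-algebra $\D$, with left action $\phi$. The \textit{tensor algebra} $\T_X^+$ \cite{MS} is the closed algebra generated by the copies of $\D$ and $X$ in the universal Toeplitz representation. In that representation $d\xi=\phi(d)\xi$ and $\xi^*\eta=\sca{\xi,\eta}$, for $d\in\D$ and $\xi,\eta\in X$. As a vector space, $\T_X^+$ is the direct sum of $\D$ and the closed ideal generated by $X$. Every tensor algebra is semi-Dirichlet \cite{DK}, and $\T_X^+$ is Dirichlet if and only if $X$ is a Hilbert bimodule \cite{Kak}.

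\section{Identifying which stable operator algebras are isomorphic to Dirichlet algebras}

Throughout this section, $\C$ is a separable $\ca$-algebra and $\B\subseteq\C$ is a closed subalgebra which is \textit{non-degenerate}, i.e., it contains a contractive approximate identity for $\C$. We do not assume that $\B$ generates $\C$. Every approximately unital operator algebra is non-degenerate in any $\ca$-algebra that it generates \cite[Lemma 2.1.7]{BLM}.

If $T$ is a positive invertible element of the multiplier algebra $M(\C\otimes\K)$, we define
\[
\A_T=T^{1/2}(\B\otimes\K)T^{-1/2},\qquad
\V_T=\overline{T(\B\otimes\K)+(\B\otimes\K)^*T}.
\]
Then $\A_T$ is a closed subalgebra of $\C\otimes\K$, completely isomorphic to $\B\otimes\K$. The map $c\mapsto T^{1/2}cT^{1/2}$ is a homeomorphism of $\C\otimes\K$ which carries the closure of $\A_T+\A_T^*$ onto $\V_T$. Therefore
\begin{equation}\label{criterion}
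\A_T\text{ is Dirichlet in }\C\otimes\K\quad\Longleftrightarrow\quad\V_T=\C\otimes\K.
\end{equation}

The space $\V_T$ always contains certain commutators, regardless of $\B$.

\begin{lemma}\label{comm}
If $d$ is a bounded operator on $\ell^2(\bbN)$ and $[T,1\otimes d]\in\C\otimes\K$, then $[T,1\otimes d]\in\V_T$.
\end{lemma}

\begin{proof}
Let $\{u_n\}_{n=1}^\infty\subseteq\B$ be a contractive approximate identity for $\C$, and note that $\{u_n^*\}_{n=1}^\infty$ is one as well. Let $\{p_n\}_{n=1}^\infty$ be finite rank projections increasing to the identity. The bounded sequences
\[
b_n=u_n\otimes p_ndp_n\in\B\otimes\K,\qquad
b_n'=u_n^*\otimes p_ndp_n\in(\B\otimes\K)^*
\]
both converge strictly to $1\otimes d$. Hence $Tb_n-b_n'T\in\V_T$ converges strictly to $[T,1\otimes d]$.

A bounded sequence in a $\ca$-algebra which converges strictly to an element of that algebra converges to it weakly, since every functional is a coefficient of a non-degenerate representation. As $\V_T$ is weakly closed, the conclusion follows.
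\end{proof}

We need a multiplier $T$ with as many such commutators as possible. Let $\F$ be the full Fock space, with orthonormal basis $\{\xi_w\}$ indexed by all finite words $w$ in the alphabet $\bbN$, including the empty word $\varnothing$. Let $\{e_{v,w}\}$ be the corresponding matrix units. For $j\in\bbN$ define
\[
L_j\xi_w=\xi_{jw},\qquad R_j\xi_w=\xi_{wj},\qquad s_j=L_j+L_j^*.
\]
The $s_j$ form Voiculescu's free semicircular family, and $\|s_j\|\leq2$. The next lemma is a consequence of the standard dual system for that family. We include the computation.

\begin{lemma}\label{dual}
For every $j\in\bbN$ and all words $v,w$, there is a bounded operator $d$ on $\F$ so that
\[
[s_i,d]=\delta_{i,j}\,e_{v,w},\quad\text{for all }i\in\bbN.
\]
\end{lemma}

\begin{proof}
The operators $L_i$ and $R_j$ commute. The commutator $[L_i^*,R_j]$ vanishes on $\xi_w$ for $w\neq\varnothing$ and maps $\xi_\varnothing$ to $\delta_{i,j}\xi_\varnothing$. Hence
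\[
[s_i,R_j]=\delta_{i,j}e_{\varnothing,\varnothing}
\quad\text{and, by taking adjoints,}\quad
[s_i,R_j^*]=-\delta_{i,j}e_{\varnothing,\varnothing}.
\]
Therefore the selfadjoint operators $t_k=R_k+R_k^*$, $k\in\bbN$, commute with all $s_i$.

We have $\xi_{wk}=t_k\xi_w-R_k^*\xi_w$, and $R_k^*\xi_w$ is either zero or the basis vector of a word shorter than $w$. By induction on the length of $w$, there is a polynomial $y_w$ in the $t_k$ with $y_w\xi_\varnothing=\xi_w$. Put $d=y_vR_jy_w^*$. Then
\[
[s_i,d]=y_v[s_i,R_j]y_w^*=\delta_{i,j}\,y_ve_{\varnothing,\varnothing}y_w^*=\delta_{i,j}\,e_{v,w}.\qedhere
\]
\end{proof}

In the following lemma we fix $k\in\bbN$ and identify $\ell^2(\bbN)$ with $\bbC^k\otimes\F$, so that $\C\otimes\K=M_k(\C)\otimes\K(\F)$.

\begin{lemma}\label{explicit}
Let $y,x_1,x_2,\dots$ be selfadjoint elements of $M_k(\C)$. Assume that the $x_j$ span a dense subspace and that $\|y\|+2\sum_j\|x_j\|<1$. If
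\begin{equation}\label{formula}
T=1+y\otimes1+\sum_{j=1}^\infty x_j\otimes s_j,
\end{equation}
then $\A_T$ is Dirichlet in $\C\otimes\K$.
\end{lemma}

\begin{proof}
The series converges in norm and $T$ is a positive invertible multiplier. Given $j,v,w$, let $d$ be as in Lemma~\ref{dual}. Then
\[
[T,1\otimes d]=\sum_{i=1}^\infty x_i\otimes[s_i,d]=x_j\otimes e_{v,w}.
\]
Lemma~\ref{comm}, applied to the operator $1_k\otimes d$ on $\bbC^k\otimes\F$, shows that $x_j\otimes e_{v,w}\in\V_T$. These elements span a dense subspace of $\C\otimes\K$, so (\ref{criterion}) applies.
\end{proof}

For $0<\ep<1$, let $\cP_\ep$ be the set of all selfadjoint $T\in M(\C\otimes\K)$ with $\|T-1\|\leq\ep$. Since $\C$ is separable, $\cP_\ep$ is a Polish space in the strict topology. We can now prove the main result.

\begin{theorem}\label{main}
Let $\B$ be a separable approximately unital operator algebra, let $\C$ be any separable $\ca$-algebra containing $\B$ non-degenerately, and let $0<\ep<1$. Then there exists $T\in\cP_\ep$ so that
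\[
\A_T=T^{1/2}(\B\otimes\K)T^{-1/2}
\]
is a Dirichlet algebra and $\cenv(\A_T)=\C\otimes\K$. The isomorphism $b\mapsto T^{1/2}bT^{-1/2}$ and its inverse have completely bounded norm at most $\big(\frac{1+\ep}{1-\ep}\big)^{1/2}$.

Moreover, the set of all $T\in\cP_\ep$ for which $\A_T$ is Dirichlet in $\C\otimes\K$ is a dense $G_\delta$ subset of $\cP_\ep$.
\end{theorem}

\begin{proof}
Choose selfadjoint elements $x_1,x_2,\dots$ spanning a dense subspace of $\C$, and rescale them so that $2\sum_j\|x_j\|\leq\ep$. The first assertion follows from Lemma~\ref{explicit}, with $k=1$ and $y=0$, and from Lemma~\ref{basic}(i). The norm estimate holds because $1-\ep\leq T\leq1+\ep$.

Let $\{c_n\}_{n=1}^\infty$ be dense in $\C\otimes\K$. By (\ref{criterion}), the set in the last assertion equals
\[
\bigcap_{n,m=1}^\infty\ \bigcup_{a,b\in\B\otimes\K}\big\{T\in\cP_\ep\mid\|Ta+b^*T-c_n\|<1/m\big\}.
\]
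Each of the sets in braces is strictly open, so this is a $G_\delta$ set.

To see that it is dense, view each $M_k(\C)$ as the upper left corner of $\C\otimes\K$. A basic neighborhood of a given $T_0\in\cP_\ep$ consists of all $T\in\cP_\ep$ with
\begin{equation}\label{nbhd}
\|(T-T_0)c\|<\delta,\quad\text{for all }c\in F,
\end{equation}
where $\delta>0$ and $F$ is a finite set of contractions in $\bigcup_kM_k(\C)$. There is a selfadjoint $y\in\bigcup_kM_k(\C)$ with $\|y\|<\ep$ and
\[
\|(1+y-T_0)c\|<\delta/2,\quad\text{for all }c\in F.
\]
Indeed, take $y=ru(T_0-1)u$, where $r<1$ is close to $1$ and $u\in\bigcup_kM_k(\C)$ is a positive contraction far enough along an approximate identity.

Fix $k$ with $F\cup\{y\}\subseteq M_k(\C)$. Identify $\ell^2(\bbN)$ with $\bbC^k\otimes\F$ in such a way that the first $k$ basis vectors become the standard basis of $\bbC^k\otimes\xi_\varnothing$. Each $c\in F$ is then identified with $c\otimes e_{\varnothing,\varnothing}$, and so $(y\otimes1)c=yc$. Choose selfadjoint elements $x_j$ spanning a dense subspace of $M_k(\C)$, with
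\[
2\sum_j\|x_j\|<\min\{\ep-\|y\|,\ \delta/2\}.
\]
The multiplier $T$ given by (\ref{formula}) belongs to $\cP_\ep$ and satisfies (\ref{nbhd}). By Lemma~\ref{explicit}, $\A_T$ is Dirichlet in $\C\otimes\K$.
\end{proof}

By Lemma~\ref{basic}(ii), a Dirichlet algebra is approximately unital. For stable algebras this is the only restriction.

\begin{corollary}\label{iff}
A separable stable operator algebra is completely isomorphic to a Dirichlet algebra if and only if it is completely isomorphic to an approximately unital operator algebra.
\end{corollary}

\begin{proof}
One direction is Lemma~\ref{basic}(ii). Conversely, if a stable algebra $\A$ is completely isomorphic to an approximately unital algebra $\B$, then it is completely isomorphic to $\B\otimes\K$. Now apply Theorem~\ref{main} with $\C=\cenv(\B)$.
\end{proof}

A reader who prefers unital algebras, as in \cite{DK}, may adjoin a unit throughout: if $\A$ is Dirichlet in $\C$, then $\widetilde{\A}$ is Dirichlet in $\widetilde{\C}$.

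\section{Special cases and applications}

In Theorem~\ref{main} one may fix the algebra and vary the envelope, or the other way around. The choice $\B=\bbC1$ gives the following.

\begin{corollary}\label{compacts}
For every separable unital $\ca$-algebra $\C$, there is a Dirichlet algebra which is completely isomorphic to $\K$ and has $\ca$-envelope $\C\otimes\K$.
\end{corollary}

In particular, a Dirichlet algebra may be topologically simple and amenable while its $\ca$-envelope is neither simple nor exact.

\begin{corollary}\label{O2}
Let $\B$ be a separable unital operator algebra. Then $\B\otimes\K$ is completely isomorphic to a Dirichlet algebra with a simple $\ca$-envelope. If $\B$ is a subalgebra of an exact $\ca$-algebra, then the envelope can be taken to be $\cO_2\otimes\K$.
\end{corollary}

\begin{proof}
Every separable unital $\ca$-algebra embeds unitally in the Calkin algebra. It therefore embeds unitally in a separable simple $\ca$-algebra, because simplicity is separably inheritable \cite[II.8.5]{Bla}. If it is exact, then it embeds unitally in $\cO_2$ by Kirchberg's theorem \cite{KP}. In either case Theorem~\ref{main} applies.
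\end{proof}

\begin{example}
Let $\B$ be a triangular limit algebra in an AF algebra $\C$. By \cite{KRlim}, $\B$ is isometrically isomorphic to a tensor algebra exactly when its fundamental relation is a tree carrying a continuous coherent cocycle with values in the non-negative integers. Theorem~\ref{main} requires nothing of the fundamental relation. Whatever that relation is, a small similarity moves $\B\otimes\K$ to a Dirichlet subalgebra of the same AF algebra $\C\otimes\K$.

Similarly, the non-commutative disc algebra $\T^+_{\bbC^n}$, $n\geq2$, is not Dirichlet \cite{Kak}. Nevertheless its stabilization is similar to a Dirichlet subalgebra of $\cO_n\otimes\K$.
\end{example}

Let $\N$ be the two dimensional algebra spanned by the identity and the matrix unit $e_{12}$ in $M_2(\bbC)$. It provides a very small obstruction to being a tensor algebra, which ignores the norm altogether.

\begin{proposition}\label{nottensor}
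The algebra $\N\otimes\K$ is completely isomorphic to a Dirichlet algebra, but it is not isomorphic to a tensor algebra, even as an algebra over $\bbC$.
\end{proposition}

\begin{proof}
The first statement follows from Theorem~\ref{main}. For the second, suppose that $\N\otimes\K$ is identified with $\T_X^+$ as an algebra, where $X$ is a $\ca$-correspondence over $\D$. Then $\D\neq0$. Let $q:\T_X^+\to\D$ be the canonical surjection, and let $\I=e_{12}\otimes\K$.

Since $\I$ is an ideal with $\I^2=0$, we have $q(\I)=0$. Hence $q$ induces a homomorphism of $\K$ onto $\D$. This is continuous by Johnson's theorem on epimorphisms onto semisimple Banach algebras \cite{Joh}, and so it is an isomorphism. Therefore $\D$ is simple and $\ker q=\I$. In particular $X\neq0$.

For $\xi,\eta\in X$ we now have $\xi\eta=0$, so that $\sca{\eta,\phi(\sca{\xi,\xi})\eta}=0$. Thus the left action $\phi$ has a non-zero kernel, and by simplicity $\phi=0$. It follows that $\T_X^+\cdot\ker q=0$. This is absurd, because $(1\otimes\K)\I\neq0$.
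\end{proof}

The same algebra shows that Theorem~\ref{main} cannot be improved in either of the two obvious ways. We need an observation about central elements.

\begin{lemma}\label{centre}
Let $\A$ be a subalgebra of a $\ca$-algebra $\C$ with $\A^*\A\subseteq\overline{\A+\A^*}$. If $z$ lies in the center of $\A$, then $\|z^2\|=\|z\|^2$. Consequently the norm of $z$ equals its spectral radius.
\end{lemma}

\begin{proof}
We may assume that $\|z\|=1$. Choose a representation $\pi$ of $\C$ and a unit vector $\xi$ with $\pi(z^*z)\xi=\xi$. Then $\eta=\pi(z)\xi$ is a unit vector and $\pi(z)^*\eta=\xi$. For $a\in\A$ we have
\[
\sca{\pi(a)\eta,\eta}=\sca{\pi(z)\pi(a)\xi,\eta}=\sca{\pi(a)\xi,\xi}.
\]
The vector states of $\xi$ and $\eta$ therefore agree on $\overline{\A+\A^*}$, which contains $z^*z$. Hence $\|\pi(z^2)\xi\|=\|\pi(z)\eta\|=1$. The last statement follows by applying this to the powers $z^{2^n}$.
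\end{proof}

\begin{proposition}\label{sharp}
\textup{(i)} If $\U$ is any unital operator algebra, then $\N\otimes\U$ is not isomorphic to a semi-Dirichlet algebra.

\textup{(ii)} $\N\otimes\K$ is not isometrically isomorphic to a semi-Dirichlet algebra.
\end{proposition}

\begin{proof}
(i) The element $e_{12}\otimes1$ is central, non-zero and nilpotent, so Lemma~\ref{centre} applies.

(ii) Suppose that there is an isometric isomorphism of $\N\otimes\K$ onto a semi-Dirichlet algebra $\A$, and let $p$ be the image of $1\otimes e_{11}$. Being a contractive idempotent, $p$ is selfadjoint. Hence
\[
(p\A p)^*(p\A p)\subseteq p\,\overline{\A+\A^*}\,p\subseteq\overline{p\A p+(p\A p)^*}.
\]
Since $p\A p$ is isomorphic to $\N$, this contradicts Lemma~\ref{centre}.
\end{proof}

Nevertheless, the phenomenon is not confined to stable algebras. For $\ca$-algebras we can say exactly when it occurs.

\begin{theorem}\label{cstar}
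A separable $\ca$-algebra $\U$ is isomorphic to a non-selfadjoint Dirichlet algebra if and only if it has an infinite dimensional irreducible representation. In that case the isomorphism and its inverse can be chosen with completely bounded norms arbitrarily close to $1$.
\end{theorem}

\begin{proof}
Assume first that $\pi$ is an irreducible representation of $\U$ on an infinite dimensional Hilbert space $H$, which is necessarily separable. Let $\ep>0$, and let $m$ be multiplication by the variable on $L^2[1,1+\ep]$.

\vspace{.05in}
\noindent\textit{Claim:} There is an operator $T$ on $H$, unitarily equivalent to $m$, which commutes with $\pi(\U)$ modulo $\K(H)$.
\vspace{.05in}

Let $\E=\pi(\U)+\K(H)+\bbC1$. Let $\sigma$ be a unital representation of $\E$ on a non-zero separable Hilbert space $H_\sigma$ which vanishes on $\K(H)$. By Voiculescu's theorem \cite{Voi1}, there is a unitary
\[
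W:H\oplus\big(H_\sigma\otimes L^2[1,1+\ep]\big)\longrightarrow H
\]
so that $W\big(e\oplus(\sigma(e)\otimes1)\big)W^*-e$ is compact for all $e\in\E$. Hence $T_0=W\big(1\oplus(1\otimes m)\big)W^*$ commutes with $\E$ modulo $\K(H)$. The selfadjoint operators $T_0$ and $m$ have the same essential spectrum. By the Weyl--von Neumann theorem \cite[Section II.4]{Dav}, some compact perturbation $T$ of $T_0$ is unitarily equivalent to $m$. This proves the claim.

Let $S=T^{1/2}$ and consider the $\ca$-algebra
\[
\C=\{u\oplus(\pi(u)+k)\mid u\in\U,\ k\in\K(H)\}.
\]
By the claim, $\theta(u)=u\oplus S\pi(u)S^{-1}$ belongs to $\C$. The map $\theta$ is an isomorphism of $\U$ onto a closed subalgebra $\A\subseteq\C$, with $\|\theta\|_{cb}\leq(1+\ep)^{1/2}$ and $\|\theta^{-1}\|_{cb}\leq1$. Since $\A$ meets the ideal $0\oplus\K(H)$ trivially, $\A\neq\C$. It therefore suffices to show that $\A$ is Dirichlet in $\C$, or equivalently, that every hermitian functional $f$ on $\C$ which vanishes on $\A$ is zero.

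The restriction of $f$ to $0\oplus\K(H)$ is given by a selfadjoint trace class operator $Y$. Hence
\[
f(u\oplus c)=g(u)+\Tr(Yc),\qquad u\oplus c\in\C,
\]
for some hermitian functional $g$ on $\U$. Since $f$ vanishes on $\A$,
\[
\Tr\big(S^{-1}YS\,\pi(u)\big)=-g(u),\qquad u\in\U.
\]
The right side is real for selfadjoint $u$, and $\pi(\U)$ is weak* dense in $B(H)$. Thus $S^{-1}YS$ is selfadjoint, which means that $YT=TY$. If $Y$ were non-zero, it would have a non-zero finite dimensional eigenspace, invariant under $T$. But $T$ has no eigenvalues. Hence $Y=0$, and so $g=0$ and $f=0$.

Conversely, assume that all irreducible representations of $\U$ are finite dimensional. Let $\theta:\U\to\A$ be an isomorphism, where $\A$ is Dirichlet in $\C$. We are to show that $\A$ is selfadjoint.

Let $\J$ be the closed linear span of all selfadjoint closed ideals of $\A$. It is an ideal of both $\A$ and $\A^*$, hence of $\C$. The algebra $\A/\J$ is Dirichlet in $\C/\J$, it is isomorphic to a quotient of $\U$, and it has no non-zero selfadjoint closed ideal. We must show that it is zero. After passing to this quotient, it is enough to prove that if $\U\neq0$, then $\A$ contains a non-zero selfadjoint closed ideal.

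The spectrum $\widehat{\U}$ is a Baire space, and it is the union of the closed sets $\widehat{\U}_n$ of irreducible representations of dimension at most $n$ \cite[3.4.13, 3.6.3]{Dix}. If $n$ is the least integer for which $\widehat{\U}_n$ has non-empty interior, then $\widehat{\U}_n\setminus\widehat{\U}_{n-1}$ contains a non-empty open set. So $\U$ has a non-zero $n$-homogeneous ideal. Since homogeneous $\ca$-algebras are locally trivial \cite{Fel}, $\U$ has a non-zero ideal of the form $\U_0=C_0(\Omega,M_n(\bbC))$.

The center $C_0(\Omega)$ of $\U_0$ is central in $\U$. Since $\theta$ preserves the spectral radius, Lemma~\ref{centre} shows that $\theta$ is isometric on $C_0(\Omega)$. It is therefore a $*$-homomorphism there. Its range $\Z=\theta(C_0(\Omega))$ is a $\ca$-algebra commuting with $\A$, hence also with $\A^*$ and with $\C$. We identify $\Z$ with $C_0(\Omega)$. Let
\[
\I=\theta(\U_0)=\overline{\operatorname{span}}\,\Z\A,\qquad\C_0=\overline{\operatorname{span}}\,\Z\C.
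\]
Then $\I$ is a non-zero closed ideal of $\A$ and $\I+\I^*$ is dense in $\C_0$. We finish by showing that $\I=\C_0$.

The $\ca$-algebra $\C_0$ is a $C_0(\Omega)$-algebra. For $\omega\in\Omega$, let $q_\omega:\C_0\to\C_\omega$ be the quotient by the ideal generated by the functions in $\Z$ vanishing at $\omega$. Suppose that $\C_\omega\neq0$. The homomorphism $q_\omega\circ\theta$ on $\U_0$ factors through evaluation at $\omega$, and it maps any $z\in C_0(\Omega)$ with $z(\omega)=1$ to a unit for $\C_\omega$. Thus $q_\omega(\I)$ is a unital subalgebra of $\C_\omega$ isomorphic to $M_n(\bbC)$, and
\[
\C_\omega=q_\omega(\I)+q_\omega(\I)^*.
\]
Both summands contain the unit, so $\dim\C_\omega\leq2n^2-1$. On the other hand, an algebra containing a unital copy of $M_n(\bbC)$ is the tensor product of that copy with its relative commutant. Hence $n^2$ divides $\dim\C_\omega$. We conclude that $q_\omega(\I)=\C_\omega$, for all $\omega\in\Omega$.

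For $c\in\C_0$, the function $\omega\mapsto\|q_\omega(c)\|$ is upper semicontinuous, vanishes at infinity and has supremum $\|c\|$; see \cite[Appendix C]{Wil}. Given $\delta>0$, cover the compact set $\Omega_\delta=\{\omega\mid\|q_\omega(c)\|\geq\delta\}$ by finitely many open sets $O_i$, for which there are $a_i\in\I$ with $\|q_\omega(c-a_i)\|<\delta$ on $O_i$. Choose positive $z_i\in\Z$, supported in $O_i$, whose sum is at most $1$ and equals $1$ on $\Omega_\delta$. Then $\sum_iz_ia_i\in\I$ and $\|c-\sum_iz_ia_i\|\leq\delta$. Hence $\I=\C_0$, as desired.
\end{proof}

For instance, every infinite dimensional UHF algebra is isomorphic to a unital Dirichlet algebra which is not selfadjoint. Such an algebra is simple, while a simple tensor algebra must be a $\ca$-algebra.

\section{Classification}

Theorem~\ref{main} shows that a classification of Dirichlet algebras up to complete isomorphism would include that of all separable, stable, approximately unital operator algebras. It also shows that the $\ca$-envelope is not an invariant of that relation. We now prove that it is an invariant of isometric isomorphism.

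The route through Kadison's theorem on order isomorphisms goes back to \cite{AJ}. The difficulty is to exclude an anti-homomorphic part without any information about the diagonal, and for this we use the following.

\begin{lemma}\label{commutative}
If a commutative algebra $\A$ is Dirichlet in $\C$, then $\C$ is commutative.
\end{lemma}

\begin{proof}
By adjoining a unit we may assume that $\A$ is a unital subalgebra of $\C$. By Lemma~\ref{centre}, the Gelfand transform of $\A$ is isometric. Hence the state space of $\A$ is the weak* closed convex hull of the characters. By Milman's theorem, its extreme points are characters. Since $\A+\A^*$ is dense, restriction is an affine bijection from the state space of $\C$ onto that of $\A$. Thus every pure state of $\C$ is multiplicative on $\A$.

Let $\pi$ be an irreducible representation of $\C$ and let $a\in\pi(\A)$. By the above, the identity
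\[
\sca{a^2\xi,\eta}\sca{\xi,\eta}=\sca{a\xi,\eta}^2
\]
holds whenever $\xi=\eta$. Both sides are holomorphic in one variable and conjugate holomorphic in the other, so it holds for all $\xi,\eta$. In particular $\sca{a\xi,\eta}=0$ whenever $\xi\perp\eta$, and therefore $a$ is a scalar. It follows that $\pi$ is one dimensional.
\end{proof}

\begin{theorem}\label{BS}
Every isometric isomorphism $\varphi:\A_1\to\A_2$ between Dirichlet algebras extends to a $*$-isomorphism of $\cenv(\A_1)$ onto $\cenv(\A_2)$. In particular, $\varphi$ is completely isometric.
\end{theorem}

\begin{proof}
Let $\C_i=\cenv(\A_i)$, $i=1,2$. By (M) and (A), $\varphi$ extends to a unital positive map on the dense operator system $\widetilde{\A}_1+\widetilde{\A}_1^*$ of $\widetilde{\C}_1$. This map is bounded, so it extends to a map $\Phi:\widetilde{\C}_1\to\widetilde{\C}_2$. Every positive $c\in\widetilde{\C}_1$ is a limit of selfadjoint elements $h_n$ of that operator system, hence also of the positive elements $h_n+\|c-h_n\|1$. So $\Phi$ is positive. The same applies to $\varphi^{-1}$, and therefore $\Phi$ is a unital order isomorphism. By Kadison's theorem \cite{Kad}, it is a Jordan $*$-isomorphism.

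Let $\pi$ be an irreducible representation of $\widetilde{\C}_2$. Then $\pi\circ\Phi$ is a Jordan homomorphism onto a prime algebra over $\bbC$. By Herstein's theorem \cite{Her}, it is either a homomorphism or an anti-homomorphism. Suppose that it is an anti-homomorphism. Since it is also multiplicative on $\widetilde{\A}_1$, the algebra $\pi(\widetilde{\A}_2)$ is commutative. Its closure is Dirichlet in $\pi(\widetilde{\C}_2)$, so $\pi(\widetilde{\C}_2)$ is commutative by Lemma~\ref{commutative}. Thus $\pi\circ\Phi$ is a homomorphism in this case too.

The irreducible representations separate points, so $\Phi$ is a $*$-isomorphism. It maps $\A_1+\A_1^*$ onto $\A_2+\A_2^*$, and hence $\C_1$ onto $\C_2$.
\end{proof}

There is no approximate version of Theorem~\ref{BS}, even within the isomorphism class of a single stable algebra.

\begin{corollary}\label{many}
Let $\B$ be a separable unital operator algebra and let $\lambda>1$. Then there are continuum many Dirichlet algebras, with pairwise non-isomorphic $\ca$-envelopes, each of which admits an isomorphism $\theta$ onto $\B\otimes\K$ with $\|\theta\|_{cb}\|\theta^{-1}\|_{cb}<\lambda$. No two of them are isometrically isomorphic.
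\end{corollary}

\begin{proof}
As in Corollary~\ref{O2}, embed $\B$ unitally in a separable simple $\ca$-algebra $\C$. For each non-empty compact metrizable space $\Omega$, apply Theorem~\ref{main} to the inclusion $\B\otimes1\subseteq\C\otimes C(\Omega)$, with $\frac{1+\ep}{1-\ep}<\lambda$. The resulting Dirichlet algebra has $\ca$-envelope $\C\otimes C(\Omega)\otimes\K$, whose primitive ideal space is $\Omega$. There are continuum many such spaces up to homeomorphism. The last statement follows from Theorem~\ref{BS}.
\end{proof}

Corollary~\ref{iff} and Theorem~\ref{cstar} deal with separable stable algebras and separable $\ca$-algebras. We have not determined which unital operator algebras are isomorphic to Dirichlet algebras in general. By Lemma~\ref{commutative}, the commutative case of that question concerns only the classical Dirichlet function algebras. Lemma~\ref{centre} gives a necessary condition in the non-commutative case.

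\end{document}
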